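\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.12in,headsep=0.24in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CT}{\mathbb C^\times}
\newcommand{\dd}{\mathrm d}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\TV}{\mathbf{2Vect}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Bimod}{\operatorname{Bimod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\triangleright}

\title[A coherence proof of the fusion rules]{A coherence proof of the fusion rules for group-theoretical fusion 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

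\begin{document}
\raggedbottom

\begin{abstract}
Lin, Wang and Zheng have determined how the product of two simple objects of a group-theoretical fusion 2-category decomposes, including the two-cochain carried by each summand. We give a short proof of their formula. After its associator is rescaled, an algebra in $\TV_G^\pi$ becomes an ordinary bicategory with one object for each element of $G$. The coherence theorem then reduces the computation to two applications of the interchange law. The first identifies the label of a simple bimodule. The second is a product rule, which gives both the cochain of each summand and its transport to another double-coset representative.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite group $G$, a subgroup $H$, a 4-cocycle $\pi\in Z^4(G,\CT)$ and a 3-cochain $\psi\in C^3(H,\CT)$ whose differential is $\pi|_H$. These data define an algebra $A=\Vect_H^\psi$ in the fusion 2-category $\TV_G^\pi$. Its bimodules form the \emph{group-theoretical} fusion 2-category $\C=\Bimod_{\TV_G^\pi}(A)$ of \cite{DY}, with product $\boxtimes_A$. In physics, $\C$ arises by gauging the subgroup $H$ of an anomalous symmetry $G$ in three dimensions, and $\boxtimes_A$ is the fusion of surface defects \cite{BBFP}. The purpose of this paper is to give a short proof of the formula for the product of two simple objects of $\C$.

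D\'ecoppet and Yu split $\C$ into blocks indexed by double cosets,
\begin{equation}\label{eq:blocks}
 \C\simeq\boxplus_{g\in H\backslash G/H}\Mod(\Vect_{H_g}^{\xi_g}),\qquad H_g=H\cap gHg^{-1},
\end{equation}
for explicit 3-cocycles $\xi_g$ \cite[Cor.~3.2.4]{DY}. Ostrik's description of module categories \cite{Ostrik,OstrikDouble} then labels a simple object by a degree $g$, a subgroup $L\le H_g$ and a trivialization $\phi$ of $\xi_g$ on $L$. Products of free bimodules are found in \cite[Prop.~3.3.1]{DY}. For ordinary bimodule categories, Galindo and Plavnik express the product as an equivariantization \cite[Thm.~7.15]{GP}, and Nikshych decomposes it explicitly when the associators are trivial \cite[Thm.~2.5]{Nik}. The general formula is due to Lin, Wang and Zheng \cite[Thm.~3.1]{LWZ}, and we restate it as Theorem~\ref{thm:fusion}.

The difficult part of the formula is the cochain of a summand. The proof in \cite{LWZ} encodes a bimodule by a 2-cochain on the action groupoid of its simple objects. Four pentagons show that this cochain trivializes a 3-cocycle of the groupoid, and six more are combined to find the cochain of a product. A prism identity moves the base point. A classification theorem, supported by a further cocycle identity, converts the result back into labels.

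We avoid these steps by removing the twist at the outset. Multiply each reassociation of three factors $y_1,y_2,y_3$ by $\pi(p,y_1,y_2,y_3)$, where $p$ is the degree of the letters to their left. The pentagon then commutes (Lemma~\ref{lem:untwist}), so the usual coherence theorem allows us to discard all brackets. One application of the interchange law identifies the label of a simple object (Lemma~\ref{lem:label}), and a second gives a product rule (Lemma~\ref{lem:product}). Every value of $\pi$ that occurs in these two computations is a factor of the final formula, so nothing has to be cancelled. A change of base point is multiplication by an object of $A$, and is therefore covered by the product rule. Beyond the coherence theorem, we quote only the results that define the labels and the product $\boxtimes_A$.

The comparison cochain and the comparison maps used below are taken from \cite{LWZ}, although none of the results of that paper is assumed. Rescaling an associator to repair a pentagon is familiar from extension theory \cite{ENO}, and categories whose pentagon fails by a 4-cocycle are studied in \cite[\S4]{JOY}. Our bicategory is modeled on the covering of a graded linear category \cite{CM}. The rescaling is the standard contraction of a group cocycle on the universal cover of $BG$.

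\section{Simple bimodules and their triples}\label{sec:simple}

All cochains are normalized, and $\equiv$ denotes equality up to a coboundary. We put $a^g=g^{-1}ag$ and $\bar a=a^{-1}$. For a 2-cochain $\omega$ we put $({}^g\omega)(a_2,a_1)=\omega(a_2^g,a_1^g)$, leaving restrictions to subgroups implicit. The simple object $\mathbb C_h$ of $A$ is written $h$, and products and actions are written by juxtaposition. A homogeneous object $y$ has degree $|y|$, and stands for that degree when it is an argument of $\pi$.

An algebra in $\TV_G^\pi$ is a $G$-graded finite semisimple category with a graded product, a unit, and natural isomorphisms $C(y_1,y_2,y_3)\colon(y_1y_2)y_3\to y_1(y_2y_3)$. They satisfy the triangle axiom and the twisted pentagon
\begin{equation}\label{eq:pentagon}
\begin{aligned}
 &\bigl(y_1C(y_2,y_3,y_4)\bigr)\circ C(y_1,y_2y_3,y_4)\circ\bigl(C(y_1,y_2,y_3)y_4\bigr)\\
 &\qquad\qquad=\pi(y_1,y_2,y_3,y_4)^{-1}\,C(y_1,y_2,y_3y_4)\circ C(y_1y_2,y_3,y_4).
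\end{aligned}
\end{equation}
Here $C$ is the inverse of the associator of \cite[Def.~2.3.1]{DY}, so $C=\psi^{-1}$ in $A$. An $A$-$A$ bimodule satisfies the same axioms with one entry in the bimodule and the others in $A$.

Let $M$ be a bimodule and let $g\in G$. For $a\in H_g$ and $b=a^g$, the functor $a\act s=a(s\bar b)$ preserves the degree-$g$ part $M_g$. With $b_i=a_i^g$, define $\kappa_{a_2,a_1}\colon a_2\act(a_1\act s)\to(a_2a_1)\act s$ as the composite of the three reassociations
\begin{equation}\label{eq:kappa}
\begin{aligned}
 a_2\bigl((a_1(s\bar b_1))\bar b_2\bigr)&\longrightarrow a_2\bigl(a_1((s\bar b_1)\bar b_2)\bigr)\\
 &\longrightarrow a_2\bigl(a_1(s(\bar b_1\bar b_2))\bigr)\longrightarrow(a_2a_1)\bigl(s(\bar b_1\bar b_2)\bigr).
\end{aligned}
\end{equation}
This makes $M_g$ a left module category over $\Vect_{H_g}^{\xi_g}$, where, with $g_i=g\bar b_1\cdots\bar b_i$,
\begin{equation}\label{eq:xi}
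 \xi_g(a_3,a_2,a_1)=\frac{\psi(a_3,a_2,a_1)}{\psi(\bar b_1,\bar b_2,\bar b_3)}\,
 \frac{\pi(g,\bar b_1,\bar b_2,\bar b_3)\,\pi(a_1,g_1,\bar b_2,\bar b_3)}
      {\pi(a_2,a_1,g_2,\bar b_3)\,\pi(a_3,a_2,a_1,g_3)}.
\end{equation}
The decomposition \eqref{eq:blocks} says that $M\mapsto M_g$ is an equivalence from the bimodules supported on $HgH$ to $\Mod(\Vect_{H_g}^{\xi_g})$ \cite[Prop.~3.2.1]{DY}. As a check on conventions, Appendix~\ref{app:xi} recovers \eqref{eq:xi} from \eqref{eq:kappa}.

\begin{definition}
Let $g\in G$, let $L\le H_g$, and let $\phi\in C^2(L,\CT)$ satisfy $\dd\phi=\xi_g|_L$. Denote by $\mathbb C_\phi[L]$ the algebra in $\Vect_{H_g}^{\xi_g}$ with support $L$ and structure constants $\phi$. The simple bimodule $X(g,L,\phi)$ is the bimodule supported on $HgH$ whose degree-$g$ part is the category of right $\mathbb C_\phi[L]$-modules.
\end{definition}

Up to equivalence, $X(g,L,\phi)$ is unchanged when $\phi$ is multiplied by a coboundary. Its label can be read from a single object. Let $s$ be a simple object of degree $g$ in a bimodule, and let $\langle s\rangle$ be the sub-bimodule spanned by its orbit under the two actions of $H$. Set
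\[
 L_s=\{a\in H: as\cong sb\text{ for some }b\in H\}.
\]
Comparing degrees forces $b=a^g$, so $L_s$ is the stabilizer of $s$ in $H_g$. Choose isomorphisms $\rho_a\colon a\act s\to s$ for $a\in L_s$, using the unit constraints when $a=1$. Since $s$ is simple, the equation
\begin{equation}\label{eq:phi}
 \rho_{a_2}\circ(a_2\act\rho_{a_1})=\phi_s(a_2,a_1)\,\rho_{a_2a_1}\circ\kappa_{a_2,a_1}
\end{equation}
defines a 2-cochain $\phi_s$ on $L_s$. Other choices change it by a coboundary.

\begin{proposition}\label{prop:labels}
We have $\dd\phi_s=\xi_g|_{L_s}$ and $\langle s\rangle\simeq X(g,L_s,\phi_s)$. Conversely, $X(g,L,\phi)$ contains a simple object $s$ of degree $g$ with $L_s=L$ and $\phi_s\equiv\phi$.
\end{proposition}

\begin{proof}
By \eqref{eq:phi}, the maps $\rho_a$ identify the internal endomorphism algebra of $s$ with $\mathbb C_{\phi_s}[L_s]$. Its associativity is the equation for $\dd\phi_s$. The module category $\langle s\rangle_g$ is indecomposable, so it is equivalent to the category of right modules over this algebra \cite[Thm.~1]{Ostrik}. For the converse, take the regular module and let $\rho_a$ be multiplication.
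\end{proof}

We call an object as in the last statement a \emph{base point} of $X(g,L,\phi)$.

\section{The product of two simple bimodules}

\subsection{The summands}
Let $M=X(g,L,\phi)$ and $N=X(f,L',\phi')$, with base points $s$ and $t$, and put $W=M\boxtimes_AN$. The universal functor $M\times N\to W$, also written by juxtaposition, is a balanced bimodule functor \cite[\S3]{Morita}. This means that the isomorphisms $C$ are also defined on lists containing one object of $M$ and, somewhere to its right, one object of $N$, with all other entries in $A$. They satisfy \eqref{eq:pentagon} and the triangle axiom on such lists. Consequently
\begin{equation}\label{eq:T}
 \T=A\oplus M\oplus N\oplus W
\end{equation}
is an algebra in $\TV_G^\pi$, when all products among $M$, $N$ and $W$ other than $M\times N\to W$ are declared to be zero. We work inside $\T$ from now on.

For $x\in H$ put
\[
 w_x=s(xt),\qquad u_x=gxf,\qquad J_x=L\cap gxL'x^{-1}g^{-1}.
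\]
The following count is the Mackey formula for bisets \cite[Lem.~2.3.24]{Bouc} in our setting.

\begin{lemma}\label{lem:orbits}
The object $w_x$ is simple of degree $u_x$, and $L_{w_x}=J_x$. Moreover $W=\bigoplus_x\langle w_x\rangle$, where $x$ runs over representatives of $(g^{-1}Lg)\backslash H/L'$.
\end{lemma}

\begin{proof}
The left action of $H$ on the simple classes of $N$ is free, because it changes degrees. Let $V\subset N$ be spanned by one simple object from each orbit. The action $A\boxtimes V\to N$ is a left module functor that is bijective on simple classes, hence an equivalence. The unit law $M\boxtimes_A(A\boxtimes V)\simeq M\boxtimes V$ now shows that the product $M\boxtimes V\to W$ is an equivalence. Since $(s'h)t'\cong s'(ht')$, the simple objects of $W$ are exactly the products $s't'$ of simple objects, and
\[
 s't'\cong s''t''\iff s'\cong s''h\text{ and }ht'\cong t''\text{ for some }h\in H.
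\]
As $M=\langle s\rangle$ and $N=\langle t\rangle$, every orbit in $W$ contains some $w_x$. For $a,c,x,x'\in H$, we have $aw_x\cong w_{x'}c$ if and only if $as\cong sh$ and $hxt\cong x'tc$ for some $h\in H$. The first condition says that $a\in L$ and $h=a^g$. The second holds for some $c$ exactly when $x'^{-1}hx\in L'$. This gives the double cosets, and taking $x'=x$ gives the stabilizer.
\end{proof}

The cochains of the summands are built from three families, which are defined for all $g,f\in G$ and $x\in H$. Write $b_i=a_i^g$ and $c_i=a_i^{gf}$. On $H_g$ we set $\theta_g=KRE$, where
\begin{equation}\label{eq:theta}
\begin{aligned}
 K(a_2,a_1)&=\pi(a_2,a_1,g\bar b_1,\bar b_2)\,\pi(a_2a_1,g,\bar b_1,\bar b_2),\\
 R(a_2,a_1)&=\frac{\pi(a_2,a_1,g,\bar b_1)}{\pi(a_2,g,b_1,\bar b_1)},\\
 E(a_2,a_1)&=\frac{\pi(g,b_2,b_1,\bar b_1\bar b_2)}{\pi(gb_2,b_1,\bar b_1,\bar b_2)}\,
              \frac{\psi(b_1,\bar b_1,\bar b_2)}{\psi(b_2,b_1,\bar b_1\bar b_2)}.
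\end{aligned}
\end{equation}
On $G$ and on $H$, respectively, we set
\begin{align}
 \beta_{g,f}(a_2,a_1)&=
 \frac{\pi(a_2,g,b_1,f)}{\pi(a_2,a_1,g,f)\,\pi(a_2,g,f,c_1)}\cdot
 \frac{\pi(g,b_2,f,c_1)}{\pi(g,b_2,b_1,f)\,\pi(g,f,c_2,c_1)},\label{eq:beta}\\
 \tau_x(a_2,a_1)&=\frac{\psi(a_2,a_1,x)\,\psi(x,a_2^x,a_1^x)}{\psi(a_2,x,a_1^x)}.\label{eq:tau}
\end{align}

\begin{theorem}[{\cite[Thm.~3.1]{LWZ}}]\label{thm:fusion}
For $x\in H$, define a 2-cochain on $J_x$ by
\begin{equation}\label{eq:Phi}
 \Phi_x=\frac{\phi\cdot{}^{gx}\phi'\cdot\theta_{u_x}}
 {\theta_g\cdot{}^{gx}\theta_f\cdot{}^g(\tau_x\beta_{x,f})\cdot\beta_{g,xf}}.
\end{equation}
Then $\dd\Phi_x=\xi_{u_x}|_{J_x}$, and
\begin{equation}\label{eq:fusion}
 X(g,L,\phi)\boxtimes_AX(f,L',\phi')\simeq\bigoplus_{x\in(g^{-1}Lg)\backslash H/L'}X(u_x,J_x,\Phi_x).
\end{equation}
If $v=hu_xk^{-1}$ with $h,k\in H$, then $X(u_x,J_x,\Phi_x)\simeq X(v,hJ_xh^{-1},\Phi'_x)$, where
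\begin{equation}\label{eq:transport}
 \Phi'_x=\frac{{}^h\Phi_x\cdot\theta_v}{{}^h\theta_{u_x}}\cdot
 \frac{{}^v\tau_k\cdot\beta_{v,k}}{\tau_h\cdot\beta_{h,u_x}}.
\end{equation}
\end{theorem}

The last statement moves each summand to any prescribed representative of its double coset. In \cite{LWZ}, the factors involving $\tau$ are written in terms of a groupoid cocycle. Appendix~\ref{app:notation} shows by substitution that the two expressions are equal.

\subsection{Removing the twist}

\begin{lemma}\label{lem:untwist}
There is a bicategory whose objects are the elements of $G$ and whose category of 1-morphisms from $p$ to $p'$ is $\T_{p^{-1}p'}$. Its composition, written from left to right, and its unit constraints are those of $\T$. Its associator on a path $y_1,y_2,y_3$ starting at $p$ is
\[
 \pi(p,y_1,y_2,y_3)\,C(y_1,y_2,y_3).
\]
\end{lemma}

\begin{proof}
On a path $y_1,\dots,y_4$ starting at $p$, the rescaling multiplies the ratio of the left side of \eqref{eq:pentagon} to the right side by
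\[
 \frac{\pi(p|y_1|,y_2,y_3,y_4)\,\pi(p,y_1,y_2y_3,y_4)\,\pi(p,y_1,y_2,y_3)}
      {\pi(p,y_1,y_2,y_3y_4)\,\pi(p,y_1y_2,y_3,y_4)}.
\]
This equals $\pi(y_1,y_2,y_3,y_4)$ because $\dd\pi=1$, so the ordinary pentagon holds. The triangle axiom is unaffected, since $\pi$ is normalized.
\end{proof}

The coherence theorem for bicategories \cite{MP} says that any two bracketings of a path, with units inserted or omitted, are related by a unique isomorphism built from the constraints. Identifying them in this way gives a strict 2-category whose 1-morphisms are unbracketed words.

Let $\gamma$ be a morphism of $\T$ between two bracketed words of homogeneous objects. For each starting point $p$ it determines a 2-morphism $[\gamma]_p$ between the underlying unbracketed words. For fixed bracketings, $\gamma\mapsto[\gamma]_p$ is linear and injective. It respects composition, sends unit constraints to identities, and satisfies
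\begin{equation}\label{eq:rules}
 [y\gamma y']_p=y\,[\gamma]_{p|y|}\,y',\qquad
 [C(y_1,y_2,y_3)]_p=\pi(p,y_1,y_2,y_3)^{-1}\,\id.
\end{equation}
The entries $y,y',y_i$ may themselves be bracketed words. Note that $[C(y_1,y_2,y_3)]_1=\id$.

When one side of an equation has the form $[\gamma]_p$, the other side is also read in the strict 2-category, starting at $p$. There we omit the square brackets, as the starting point of each factor is determined by the letters to its left.

\subsection{The comparison cochain of a simple object}
In this subsection and the next, $s$ and $t$ denote arbitrary simple objects of $\T$, of degrees $g$ and $f$. For $a\in L_s$ choose an isomorphism $q_a\colon as\to sa^g$, using the unit constraints when $a=1$. Given $a_1,a_2\in L_s$, write $b_i=a_i^g$, $q_i=q_{a_i}$ and $q_{21}=q_{a_2a_1}$. We use the same abbreviations for other families of maps. The products $a_2a_1$, $b_2b_1$ and $\bar b_1\bar b_2$ are always treated as bracketed words of length two.

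Define the \emph{comparison cochain} $\omega_s$ on $L_s$ by
\begin{equation}\label{eq:omega}
 q_{21}=\omega_s(a_2,a_1)\;C(s,b_2,b_1)\circ(q_2b_1)\circ C(a_2,s,b_1)^{-1}\circ(a_2q_1)\circ C(a_2,a_1,s).
\end{equation}
Up to a coboundary, it depends only on the isomorphism class of $s$. For an object $x\in H$ of $A$ we have $L_x=H$, and taking $q_a=\id$ gives
\begin{equation}\label{eq:omega-x}
 \omega_x=\tau_x.
\end{equation}
By \eqref{eq:rules}, the definition \eqref{eq:omega} is equivalent to
\begin{equation}\label{eq:omega-p}
 [q_{21}]_p=\omega_s(a_2,a_1)\,
 \frac{\pi(p,a_2,g,b_1)}{\pi(p,a_2,a_1,g)\,\pi(p,g,b_2,b_1)}\;(q_2b_1)\circ(a_2q_1).
\end{equation}

\begin{lemma}\label{lem:label}
On $L_s$ we have $\phi_s\equiv\theta_g/\omega_s$.
\end{lemma}

\begin{proof}
For $b\in H$, let $\varepsilon_b\colon b\bar b\to1$ be the identity map of $\mathbb C_1$. For $a\in L_s$ and $b=a^g$, take $\rho_a$ to be the composite
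\[
 a(s\bar b)\xrightarrow{\,C^{-1}\,}(as)\bar b\xrightarrow{\,q_a\bar b\,}(sb)\bar b
 \xrightarrow{\,C\,}s(b\bar b)\xrightarrow{\,s\varepsilon_b\,}s.
\]
Applying \eqref{eq:rules} to this composite and to \eqref{eq:kappa} gives
\begin{equation}\label{eq:rho}
 [\rho_a]_p=\frac{\pi(p,a,g,\bar b)}{\pi(p,g,b,\bar b)}\;(s\varepsilon_b)\circ(q_a\bar b),
 \qquad [\kappa_{a_2,a_1}]_1=K^{-1}\,\id.
\end{equation}
The fraction is $1$ for $p=1$, and it is $R$ for $(p,a)=(a_2,a_1)$. In $A$, the composite
\[
 (b_2b_1)(\bar b_1\bar b_2)\xrightarrow{\,C\,}b_2\bigl(b_1(\bar b_1\bar b_2)\bigr)
 \xrightarrow{\,b_2C^{-1}\,}b_2\bigl((b_1\bar b_1)\bar b_2\bigr)
 \xrightarrow{\,b_2(\varepsilon_1\bar b_2)\,}b_2\bar b_2\xrightarrow{\,\varepsilon_2\,}1
\]
is $\varepsilon_{21}$ multiplied by $\psi(b_1,\bar b_1,\bar b_2)/\psi(b_2,b_1,\bar b_1\bar b_2)$. Starting at $g$, this says that
\begin{equation}\label{eq:epsilon}
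 E\,[\varepsilon_{21}]_g=\varepsilon_2\circ(b_2\varepsilon_1\bar b_2).
\end{equation}
We can now evaluate the left side of \eqref{eq:phi}:
\begin{align*}
 [\rho_2\circ(a_2\act\rho_1)]_1
 &=R\;(s\varepsilon_2)\circ(q_2\bar b_2)\circ(a_2s\varepsilon_1\bar b_2)\circ(a_2q_1\bar b_1\bar b_2)\\
 &=R\;(s\varepsilon_2)\circ(sb_2\varepsilon_1\bar b_2)\circ(q_2b_1\bar b_1\bar b_2)\circ(a_2q_1\bar b_1\bar b_2)\\
 &=RE\,\omega_s^{-1}\;(s\varepsilon_{21})\circ(q_{21}\bar b_1\bar b_2)\\
 &=KRE\,\omega_s^{-1}\;[\rho_{21}\circ\kappa_{a_2,a_1}]_1.
\end{align*}
The first and last equalities are \eqref{eq:rho}. The second is the interchange law for $q_2$ and $\varepsilon_1$. The third uses \eqref{eq:epsilon}, and \eqref{eq:omega-p} with $p=1$. Hence $\phi_s=\theta_g/\omega_s$ for this choice of the $\rho_a$.
\end{proof}

\subsection{The comparison cochain of a product}

\begin{lemma}\label{lem:product}
Suppose that $st$ is simple. Then $\{a\in L_s:a^g\in L_t\}$ is a subgroup of $L_{st}$, and on this subgroup
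\[
 \omega_{st}\equiv\omega_s\cdot{}^g\omega_t\cdot\beta_{g,f}.
\]
\end{lemma}

\begin{proof}
For such an element $a$, put $b=a^g$ and $c=a^{gf}$. Let $q_a\colon as\to sb$ and $r_b\colon bt\to tc$ be the isomorphisms chosen for $s$ and $t$. For $st$ we choose the isomorphism $Q_a$ given by
\[
 a(st)\xrightarrow{\,C^{-1}\,}(as)t\xrightarrow{\,q_at\,}(sb)t\xrightarrow{\,C\,}s(bt)
 \xrightarrow{\,sr_b\,}s(tc)\xrightarrow{\,C^{-1}\,}(st)c.
\]
By \eqref{eq:rules},
\begin{equation}\label{eq:Q}
 [Q_a]_p=\frac{\pi(p,a,g,f)\,\pi(p,g,f,c)}{\pi(p,g,b,f)}\;(sr_b)\circ(q_at).
\end{equation}
Let $\beta'$ and $\beta''$ be the first and second fractions in \eqref{eq:beta}. The fraction in \eqref{eq:Q} is $1/\beta'$ for $(p,a)=(a_2,a_1)$. The fraction in \eqref{eq:omega-p}, taken for the object $t$, the pair $(b_2,b_1)$ and $p=g$, is $\beta''$. Both fractions are $1$ for $p=1$. Therefore
\begin{align*}
 [Q_{21}]_1&=(sr_{21})\circ(q_{21}t)\\
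 &=\omega_s\,{}^g\omega_t\,\beta''\;(sr_2c_1)\circ(sb_2r_1)\circ(q_2b_1t)\circ(a_2q_1t)\\
 &=\omega_s\,{}^g\omega_t\,\beta''\;(sr_2c_1)\circ(q_2tc_1)\circ(a_2sr_1)\circ(a_2q_1t)\\
 &=\omega_s\,{}^g\omega_t\,\beta''\beta'\;(Q_2c_1)\circ(a_2Q_1),
\end{align*}
where the third equality is the interchange law for $q_2$ and $r_1$. Comparing with \eqref{eq:omega-p} for $st$ and $p=1$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fusion}}
Let $s$ and $t$ again be the base points of $M$ and $N$. Lemma~\ref{lem:label} gives $\omega_s\equiv\theta_g/\phi$ and $\omega_t\equiv\theta_f/\phi'$. The object $xt$ is simple, with $L_{xt}=xL'x^{-1}$, and $w_x=s(xt)$ is simple by Lemma~\ref{lem:orbits}. Apply Lemma~\ref{lem:product} to the pairs $(s,xt)$ and $(x,t)$, and use \eqref{eq:omega-x}. On $J_x$ we obtain
\[
 \omega_{w_x}\equiv\omega_s\cdot{}^g\omega_{xt}\cdot\beta_{g,xf}
 \equiv\frac{\theta_g}{\phi}\cdot\frac{{}^{gx}\theta_f}{{}^{gx}\phi'}\cdot{}^g(\tau_x\beta_{x,f})\cdot\beta_{g,xf}
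 =\frac{\theta_{u_x}}{\Phi_x}.
\]
Thus $\phi_{w_x}\equiv\Phi_x$ by Lemma~\ref{lem:label}. Proposition~\ref{prop:labels} now gives $\dd\Phi_x=\xi_{u_x}|_{J_x}$ and $\langle w_x\rangle\simeq X(u_x,J_x,\Phi_x)$. Together with Lemma~\ref{lem:orbits}, this proves \eqref{eq:fusion}.

For the last statement put $w'=(hw_x)\bar k$. This object has degree $v$, generates $\langle w_x\rangle$, and has $L_{w'}=hJ_xh^{-1}$. Since $w'k\cong hw_x$, applying Lemma~\ref{lem:product} to both products gives
\[
 \omega_{w'}\cdot{}^v\tau_k\cdot\beta_{v,k}\equiv\tau_h\cdot{}^h\omega_{w_x}\cdot\beta_{h,u_x}
\]
on $hJ_xh^{-1}$. Hence $\phi_{w'}\equiv\theta_v/\omega_{w'}\equiv\Phi'_x$, and Proposition~\ref{prop:labels} completes the proof.\qed

\section{Special cases of the fusion rule}
We illustrate the formula with two cases from \cite{LWZ}. If $\pi=\psi=1$, then $\theta$, $\beta$ and $\tau$ are trivial, and $\Phi_x=\phi\cdot{}^{gx}\phi'$. This is the case of Nikshych's formula \cite[Thm.~2.5]{Nik} in which the middle group acts freely.

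For a case in which the twist matters, take $G=C_2^3$ with coordinates $\chi_1,\chi_2,\chi_3\colon G\to\mathbb F_2$, and let $H=\ker\chi_1$, $\psi=1$ and $\pi=(-1)^{\chi_1\cup\chi_1\cup\chi_2\cup\chi_3}$. A value of $\pi$ is trivial whenever one of its first two arguments lies in $H$. Hence every $\xi_g$ and every $\theta_g$ is trivial. For $g\notin H$, the only surviving factor of $\beta_{g,g}$ on $H$ is $\pi(g,g,a_2,a_1)^{-1}$, so
\[
 X(g,H,1)\boxtimes_AX(g,H,1)\simeq X\bigl(1,H,(-1)^{\chi_2\cup\chi_3}\bigr).
\]
This is the product responsible for the invertible object of order four in \cite[\S4.3]{LWZ}.

\appendix
\section{Comparison with the notation of Lin, Wang and Zheng}\label{app:notation}
Our $\theta_g$ is the cochain of the same name in \cite[App.~A]{LWZ}, since $g\bar b_1=a_1^{-1}g$ and $gb_2=a_2g$. Their pullback $m^*$ is ${}^{gx}(-)$, and their $\beta_x$ is $\beta_{g,xf}$. Their remaining cochains $T_e$ and $t_x$ are defined using
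\[
 \alpha(v_0;e_3,e_2,e_1)=
 \frac{\pi(h_3,h_2,h_1,v_0)\,\pi(h_3,v_2,k_2,k_1)}{\pi(h_3,h_2,v_1,k_1)\,\pi(v_3,k_3,k_2,k_1)}\,
 \frac{\psi(k_3,k_2,k_1)}{\psi(h_3,h_2,h_1)},
\]
where $e_i=(h_i,k_i)\in H\times H$ and $v_i=h_iv_{i-1}k_i^{-1}$.

Let $e=(h,k)$ and $v=huk^{-1}$. For $a_i\in H_v$ put $b_i=a_i^h$, $c_i=a_i^{hu}$ and $d_i=a_i^v$. The pairs $\ell_i=(b_i,c_i)$ and $\ell_i'=(a_i,d_i)$ fix $u$ and $v$, respectively. By definition, $T_e(b_2,b_1)$ is the first of the following values divided by the other two:
\begin{align*}
 \alpha(u;\ell'_2,e,\ell_1)&=\frac{\pi(a_2,h,b_1,u)}{\pi(a_2,h,u,c_1)}\cdot
 \frac{\pi(a_2,v,k,c_1)}{\pi(v,d_2,k,c_1)}\cdot\frac{\psi(d_2,k,c_1)}{\psi(a_2,h,b_1)},\\
 \alpha(u;\ell'_2,\ell'_1,e)&=\pi(a_2,a_1,h,u)\cdot
 \frac{\pi(a_2,v,d_1,k)}{\pi(a_2,a_1,v,k)\,\pi(v,d_2,d_1,k)}\cdot\frac{\psi(d_2,d_1,k)}{\psi(a_2,a_1,h)},\\
 \alpha(u;e,\ell_2,\ell_1)&=\frac{\pi(h,b_2,b_1,u)\,\pi(h,u,c_2,c_1)}{\pi(h,b_2,u,c_1)}\cdot
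 \frac{1}{\pi(v,k,c_2,c_1)}\cdot\frac{\psi(k,c_2,c_1)}{\psi(h,b_2,b_1)}.
\end{align*}
In this quotient, the first factors give $\beta_{h,u}$, the second give $\beta_{v,k}^{-1}$, and the third give $\tau_h/{}^v\tau_k$. So the last fraction in \eqref{eq:transport} is ${}^hT_e^{-1}$, and \eqref{eq:transport} is their transport formula. Taking $(u,h,k)=(f,x,1)$ shows that their $t_x=m^*T_{(x,1)}$ equals ${}^g(\tau_x\beta_{x,f})$. Thus \eqref{eq:Phi} is their cochain $\Phi_x$.

\section{The stabilizer cocycle}\label{app:xi}
This appendix only confirms that \eqref{eq:kappa} gives the cocycle quoted from \cite{DY}. By \eqref{eq:rules} we have $[\kappa_{a_2,a_1}]_p=K_p(a_2,a_1)^{-1}\id$, where
\[
 K_p(a_2,a_1)=\frac{\pi(pa_2,a_1,g\bar b_1,\bar b_2)\,\pi(pa_2a_1,g,\bar b_1,\bar b_2)}{\pi(p,a_2,a_1,g\bar b_1\bar b_2)}.
\]
The module axiom for an associator $\xi$ reads
\[
 \kappa_{a_3a_2,a_1}\circ\kappa_{a_3,a_2}=\xi(a_3,a_2,a_1)\,\kappa_{a_3,a_2a_1}\circ(a_3\act\kappa_{a_2,a_1}).
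\]
Its two sides end at different bracketings of $a=a_3a_2a_1$ and of $\bar b_1\bar b_2\bar b_3$. Relating these by $C$ and applying \eqref{eq:rules} at $p=1$, we find
\[
 \xi(a_3,a_2,a_1)=\frac{\psi(a_3,a_2,a_1)}{\psi(\bar b_1,\bar b_2,\bar b_3)}\;\pi(ag,\bar b_1,\bar b_2,\bar b_3)\,
 \frac{K_1(a_3,a_2a_1)\,K_{a_3}(a_2,a_1)}{K_1(a_3a_2,a_1)\,K_1(a_3,a_2)}.
\]
The values of $\pi$ in this expression form the left sides of three instances of $\dd\pi=1$:
\begin{align*}
 \frac{\pi(a,g,\bar b_1,\bar b_2)\,\pi(a,g,\bar b_1\bar b_2,\bar b_3)\,\pi(ag,\bar b_1,\bar b_2,\bar b_3)}{\pi(a,g,\bar b_1,\bar b_2\bar b_3)}
 &=\pi(g,\bar b_1,\bar b_2,\bar b_3)\,\pi(a,g_1,\bar b_2,\bar b_3),\\
 \frac{\pi(a_3a_2,a_1,g_1,\bar b_2)}{\pi(a_3a_2,g,\bar b_2,\bar b_3)\,\pi(a_3a_2,a_1,g_1,\bar b_2\bar b_3)}
 &=\frac{\pi(a_1,g_1,\bar b_2,\bar b_3)}{\pi(a,g_1,\bar b_2,\bar b_3)\,\pi(a_3a_2,a_1,g_2,\bar b_3)},\\
 \frac{\pi(a_3,a_2a_1,g_2,\bar b_3)}{\pi(a_3,a_2,a_1,g_2)\,\pi(a_3,a_2,g\bar b_2,\bar b_3)}
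 &=\frac{\pi(a_3a_2,a_1,g_2,\bar b_3)}{\pi(a_2,a_1,g_2,\bar b_3)\,\pi(a_3,a_2,a_1,g_3)}.
\end{align*}
Multiplying the right sides gives $\xi=\xi_g$.

\begin{thebibliography}{99}
\bibitem{BBFP} T.~Bartsch, M.~Bullimore, A.~E.~V.~Ferrari and J.~Pearson, \emph{Non-invertible symmetries and higher representation theory II}, arXiv:2212.07393.
\bibitem{Bouc} S.~Bouc, \emph{Biset functors for finite groups}, Lecture Notes in Math. 1990, Springer, 2010.
\bibitem{CM} C.~Cibils and E.~N.~Marcos, \emph{Skew category, Galois covering and smash product of a $k$-category}, Proc. Amer. Math. Soc. \textbf{134} (2006), 39--50.
\bibitem{Morita} T.~D.~D\'ecoppet, \emph{The Morita theory of fusion 2-categories}, Higher Structures \textbf{7} (2023), arXiv:2208.08722.
\bibitem{DY} T.~D.~D\'ecoppet and M.~Yu, \emph{Fiber 2-functors and Tambara--Yamagami fusion 2-categories}, Comm. Math. Phys. \textbf{406} (2025), arXiv:2306.08117.
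\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1} (2010), 209--273.
\bibitem{GP} C.~Galindo and J.~Y.~Plavnik, \emph{Tensor functors between Morita duals of fusion categories}, arXiv:1407.2783.
\bibitem{JOY} T.~Johnson-Freyd, V.~Ostrik and Z.~Yu, \emph{On the structure of Witt groups and minimal extension conjecture}, arXiv:2601.09060.
\bibitem{LWZ} H.~Lin, Q.-R.~Wang and H.~Zheng, \emph{Fusion rules for group-theoretical fusion 2-categories}, arXiv:2611.40806.
\bibitem{MP} S.~Mac~Lane and R.~Par\'e, \emph{Coherence for bicategories and indexed categories}, J. Pure Appl. Algebra \textbf{37} (1985), 59--80.
\bibitem{Nik} D.~Nikshych, \emph{Grothendieck rings of module categories over Drinfeld doubles}, arXiv:2609.27020.
\bibitem{Ostrik} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003), 177--206.
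\bibitem{OstrikDouble} V.~Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003), no.~27, 1507--1520.
\end{thebibliography}

\end{document}
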